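\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1:}\ }{\hfill$\square$\par\medskip}
\newcommand{\G}{\mathcal G}

\title{A short proof of a bound on the fractional chromatic number of $K_\Delta$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected $K_\Delta$-free graph of maximum degree at most $\Delta$, where $\Delta\ge4$. Hu and Peng showed that the fractional chromatic number of $G$ is at most $\Delta-\tfrac18$ unless $G$ is $C_8^2$ or $C_5\boxtimes K_2$. We give a short proof of their theorem, which also improves the bound to $\Delta-\tfrac17$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $\chi(G)$, $\omega(G)$ and $\Delta(G)$ for the chromatic number, the clique number and the maximum degree of $G$. By Brooks' Theorem, a $K_{\Delta+1}$-free graph of maximum degree $\Delta\ge3$ is $\Delta$-colorable. Borodin and Kostochka \cite{BK} predicted that excluding $K_\Delta$ saves one more color.

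\begin{conjecture}\label{bk}
Every graph $G$ with $\Delta(G)\ge9$ and $\omega(G)<\Delta(G)$ satisfies $\chi(G)\le\Delta(G)-1$.
\end{conjecture}

Reed \cite{Reed} proved this for $\Delta(G)\ge10^{14}$, and a recent preprint of Chen \cite{Chen} lowers the threshold to $750$. For small degrees one can ask how much is saved in the fractional setting. The {\it fractional chromatic number} $\chi_f(G)$ is the infimum of $a/b$ over all ways of giving each vertex a $b$-subset of an $a$-set so that adjacent vertices get disjoint subsets.

For $\Delta\ge4$, two connected graphs allow no saving. The first is $C_8^2$, where $C_n^2$ is obtained from the cycle $C_n$ by joining the vertices at distance two. The second is $C_5\boxtimes K_2$, where the {\it strong product} $H\boxtimes K_t$ is obtained by replacing each vertex of $H$ with a $t$-clique and each edge with a complete bipartite graph. Put
\[
X_4=C_8^2,\qquad X_5=C_5\boxtimes K_2 .
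\]
The graph $X_\Delta$ is $\Delta$-regular and $K_\Delta$-free, and $\chi_f(X_\Delta)=\Delta$. For $\Delta\ge4$, let $\G_\Delta$ be the class of $K_\Delta$-free graphs of maximum degree at most $\Delta$ that, when $\Delta\in\{4,5\}$, have no component isomorphic to $X_\Delta$. Set
\[
f(\Delta)=\inf\{\Delta-\chi_f(G): G\in\G_\Delta\}.
\]

King, Lu and Peng \cite{KLP} proved that $f(\Delta)\ge\tfrac2{67}$ and conjectured that $f(4)=f(5)=\tfrac13$. Edwards and King \cite{EK} improved the lower bound for $\Delta\ge6$. Hu and Peng \cite{HP} then proved that $f(\Delta)\ge\tfrac18$ for all $\Delta\ge4$. We prove the following.

\begin{theorem}\label{main}
If $\Delta\ge4$ and $G\in\G_\Delta$, then $\chi_f(G)\le\Delta-\tfrac17$.
\end{theorem}

Thus $f(\Delta)\ge\tfrac17$, which contains the theorem of Hu and Peng. Apart from standard facts on $\chi_f$, the proof for $\Delta=4$ uses no outside result. The step to larger $\Delta$ uses one theorem on independent sets meeting all maximum cliques \cite{CEK}.

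Several tools come from earlier work. Demands that depend on the degree, and averaging over the graphs $G-N(v)$, come from the work of Dvo\v r\'ak, Sereni and Volec \cite{DSV} on triangle-free subcubic graphs. Hu and Peng applied them to the present problem, and also used the fact that a vertex which has lost a neighbor can give up some colors. The induction on $\Delta$ by removing an independent set is due to King, Lu and Peng.

In \cite{HP}, a sequence of twenty claims prepares the graph for averaging. Two changes remove the need for it. First, we also average over the graphs $G-v$ with $d(v)=3$, so that every vertex is deleted exactly four times. This handles all graphs in which no edge lies in two triangles. Second, we eliminate such edges under a different induction hypothesis, in which all demands are equal and vertices of small degree have forbidden colors. No vertices are ever identified.

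Section 2 contains the averaging argument and derives Theorem \ref{main} from two further lemmas. These are proved in Sections 3 and 4.

\section{Proof of Theorem \ref{main}}

The following lemma reduces the theorem to the case $\Delta=4$. It is a special case of a lemma in \cite{KLP}; Section 4 gives a shorter proof of this case.

\begin{lemma}\label{step}
If $\Delta\ge5$ and $f(\Delta-1)\ge\tfrac17$, then $f(\Delta)\ge\tfrac17$.
\end{lemma}

It is convenient to use real numbers as colors. A {\it color set} is a finite union of intervals $[\alpha,\beta)$, and its {\it size} $|A|$ is its total length. A {\it coloring} $\psi$ assigns a color set to each vertex so that adjacent vertices get disjoint sets. We have $\chi_f(G)\le r/q$ if and only if $G$ has a coloring by subsets of $[0,r)$ of size $q$ (see \cite[Section 2]{DSV}). In Sections 2 and 3, all color sets lie in
\[
\Omega=[0,27).
\]
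We use three operations on colorings.
\begin{description}
\item[(i)] We may {\it trim} a color set to any smaller size.
\item[(ii)] We may {\it permute} the colors on a component, by cutting $\Omega$ into intervals and rearranging them.
\item[(iii)] We may {\it average} $m$ colorings, by shrinking each by a factor of $m$ and placing them side by side. Each vertex then gets the average of its $m$ sizes.
\end{description}

\begin{fact}\label{hall}
If $|L_1|,|L_2|\ge q$ and $|L_1\cup L_2|\ge2q$, then $L_1$ and $L_2$ have disjoint subsets of size $q$.
\end{fact}
\begin{proof}
Choose the subset of $L_1$ to meet $L_2$ as little as possible. What remains of $L_2$ is either all of $L_2$ or has size $|L_1\cup L_2|-q$.
\end{proof}

For $\Delta=4$ we prove a stronger statement.

\begin{theorem}\label{stronger}
Let $G\in\G_4$, and for each vertex $v$ let $F(v)\subseteq\Omega$ be a color set with $|F(v)|\le4-d_G(v)$. Then $G$ has a coloring $\psi$ with $|\psi(v)|=7$ and $\psi(v)\cap F(v)=\emptyset$ for all $v$.
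\end{theorem}

We call such a coloring an {\it $F$-coloring}. A {\it diamond} is a subgraph, not necessarily induced, formed by two triangles with a common edge. For a graph $G$ of maximum degree at most $4$, define the {\it demand} $h_G(v)$ by
\[
\begin{array}{c|cccccc}
d_G(v)&4&3&2,\ \text{in a triangle}&2,\ \text{in no triangle}&1&0\\ \hline
h_G(v)&7&8&9&10.5&13&27
\end{array}
\]
When we pass to an induced subgraph, the demand of a remaining vertex grows by at least $1$ for each neighbor it loses, and is unchanged if it loses none.

\begin{lemma}\label{free}
If $G$ has maximum degree at most $4$ and contains no diamond, then $G$ has a coloring $\psi$ with $|\psi(v)|\ge h_G(v)$ for all $v$.
\end{lemma}
\begin{proof}
Let $G$ be a counterexample with the fewest vertices, and write $h=h_G$.

\medskip\noindent
{\bf Step 1: $G$ has minimum degree at least $3$.}
Every vertex $v$ satisfies $h(v)+\sum_{u\in N(v)}h(u)>27$, since otherwise we could color $G-v$, trim to the sizes $h$, and color $v$ last. Hence no vertex has degree at most $1$, and no vertex of degree $2$ lies in a triangle. As $10.5+8+8\le27$, every vertex of degree $2$ has a neighbor of degree $2$.

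Suppose that $x_1,x_2$ are adjacent vertices of degree $2$. Their other neighbors $y_1,y_2$ are distinct, and we may assume $d(y_1)\le d(y_2)$. Color $G'=G-\{x_1,x_2\}$ by minimality and trim every vertex except $y_1$ to its size $h$. Then give $y_1$ all colors not used on its neighbors in $G'$, and let $h(y_1)+s$ be the resulting size. We check that $s\ge h(y_2)-6$.
\begin{itemize}
\item If $d(y_2)=4$, we need $s\ge1$. This holds because $y_1$ has lost a neighbor.
\item If $d(y_1)=2$, we need at most $4.5$, and $s\ge27-10.5-10.5=6$.
\item If $d(y_1)=d(y_2)=3$, we need $s\ge2$. If $y_1$ is in no triangle, then $h_{G'}(y_1)=10.5$, so $s\ge2.5$. Otherwise its two neighbors in $G'$ have degree at least $3$ in $G$, so $s\ge27-3\cdot8=3$.
\end{itemize}
We can therefore trim $\psi(y_1)$ to size $h(y_1)$ so that $|\psi(y_1)\cap\psi(y_2)|\le6$. The sets $\Omega\setminus\psi(y_1)$ and $\Omega\setminus\psi(y_2)$ have size at least $16.5$, and their union has size at least $21$. By Fact \ref{hall} we can color $x_1$ and $x_2$, a contradiction.

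\medskip\noindent
{\bf Step 2: averaging.}
Consider the following list of proper induced subgraphs, with repetitions allowed:
\[
G-N(v)\quad\text{for each }v\in V(G),\qquad\qquad G-v\quad\text{for each $v$ with }d(v)=3 .
\]
Every vertex is missing from exactly four members of the list. By minimality each member $H$ has a coloring meeting the demands $h_H$. Give the missing vertices the empty set and average these colorings. We show that each vertex $u$ gets size at least $h(u)$.

The vertex $u$ gets nothing from four members, and gets $27$ from $G-N(u)$. Call the other members {\it ordinary}, and let $g$ be the sum of $h_H(u)-h(u)$ over the ordinary members $H$. It suffices to show that
\begin{equation}\label{goal}
g\ge5h(u)-27 .
\end{equation}
Let $z$ be a neighbor of $u$. One of the four members missing $z$ is $G-N(u)$. Another is non-ordinary only if it is $G-N(t)$ for a common neighbor $t$ of $u$ and $z$, and there is at most one such $t$. So $z$ is missing from two ordinary members if $uz$ lies in a triangle, and from three otherwise.

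If $d(u)=4$, each missing neighbor raises the demand of $u$ by at least $1$. Thus $g\ge4\cdot2=8$, which is \eqref{goal}.

If $d(u)=3$, we need $g\ge13$. Losing one neighbor raises the demand by $2.5$, unless the other two neighbors are adjacent, in which case it raises it by $1$. Losing two or three neighbors raises it by at least $2.5$ per neighbor. If $u$ is in no triangle, then $g\ge3\cdot3\cdot2.5>13$. Otherwise $u$ is in exactly one triangle, and $g\ge2\cdot2\cdot2.5+3\cdot1=13$.

So the averaged coloring meets all demands, a contradiction.
\end{proof}

The remaining ingredient is proved in Section 3.

\begin{lemma}\label{nodiamond}
A counterexample to Theorem \ref{stronger} with the fewest vertices contains no diamond.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{stronger}]
Let $(G,F)$ be a counterexample with the fewest vertices. By Lemmas \ref{free} and \ref{nodiamond}, $G$ has a coloring with $|\psi(v)|\ge h_G(v)\ge11-d_G(v)$ for all $v$. Removing $F(v)$ from $\psi(v)$ leaves size at least $7$. After trimming we have an $F$-coloring, a contradiction.
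\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{stronger} with all $F(v)$ empty gives $\chi_f(G)\le\tfrac{27}7=4-\tfrac17$ for $G\in\G_4$. Now apply Lemma \ref{step} repeatedly.
\end{proof}

\section{Proof of Lemma \ref{nodiamond}}

Let $(G,F)$ be a counterexample to Theorem \ref{stronger} with the fewest vertices. Since $C_8^2$ is $4$-regular, a graph of maximum degree at most $4$ can contain it only as a component. So $\G_4$ is closed under taking subgraphs. When we apply minimality to a smaller graph, we may add a set of size $1$ to $F(z)$ at every vertex $z$ whose degree has dropped.

The ends $u,v$ of the common edge of a diamond are its {\it centers}, and the other two vertices $a,b$ are its {\it tips}. The tips are nonadjacent because $G$ is $K_4$-free. If a center $u$ has degree $4$, its neighbor $u'$ outside the diamond is the {\it exit} of $u$.

In a partial coloring $\psi$, a color is {\it blocked} at a vertex $x$ if it lies in $F(x)$ or is used on a neighbor of $x$. Otherwise it is {\it available} at $x$. While the centers are uncolored, the set blocked at a tip has size at most $14$, and at most $8$ if the tip has degree less than $4$. For a center $u$, put $B(u)=\psi(u')$ if $d(u)=4$, and $B(u)=F(u)$ if $d(u)=3$.

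\begin{fact}\label{centers}
Suppose that the tips $a,b$ and the exits of a diamond are colored, and that
\[
\bigl|\psi(a)\cup\psi(b)\cup\bigl(B(u)\cap B(v)\bigr)\bigr|\le13 .
\]
Then the coloring extends to the centers $u$ and $v$.
\end{fact}
\begin{proof}
Let $P$ be the displayed set. The sets $\Omega\setminus(P\cup B(u))$ and $\Omega\setminus(P\cup B(v))$ are available at $u$ and $v$ respectively. Each has size at least $7$, and their union $\Omega\setminus P$ has size at least $14$. Apply Fact \ref{hall}.
\end{proof}

\begin{claim}\label{book}
No edge of $G$ lies in three triangles.
\end{claim}
\begin{proof}
Suppose that adjacent vertices $u,v$ have common neighbors $a_1,a_2,a_3$. These three are pairwise nonadjacent. Choose a set $Z$ of size $1$ disjoint from all the $F(a_j)$. Delete the five vertices, add $Z$ to $F(z)$ for each remaining neighbor $z$ of some $a_j$, and color the remaining graph by minimality. The set available at $a_j$ has the form $Z\cup L_j$, where $L_j\subseteq\Omega\setminus Z$ and $|L_j|\ge12$.

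We find sets $A_j\subseteq L_j$ of size $6$ whose union has size at most $12$. Let $i=|L_1\cap L_2|$. If $i\ge6$, take $A_1=A_2$. Otherwise
\[
|L_3\cap(L_1\cup L_2)|\ge12+(24-i)-26>6-i,
\]
so we can choose $Y\subseteq L_3\cap(L_1\cup L_2)$ of size $6-i$. Take $A_3\supseteq Y$, and for $j=1,2$ take $A_j\supseteq(L_1\cap L_2)\cup(Y\cap L_j)$. Then $A_1\cup A_2$ has size $12-i$ and contains $Y$, so $A_3$ adds at most $i$.

Color $a_j$ with $Z\cup A_j$. This leaves a set of size at least $14$ for $u$ and $v$, whose forbidden sets are empty. So $G$ has an $F$-coloring, a contradiction.
\end{proof}

A {\it successor} of a diamond $D$ is a diamond that is vertex-disjoint from $D$ and whose tips are the exits of the two centers of $D$. In particular, if $D$ has a successor, then both its centers have degree $4$.

\begin{claim}\label{succ}
Every diamond has a successor.
\end{claim}
\begin{proof}
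Suppose that $D$ has none. Let $a,b$ be its tips and $u,v$ its centers, with $d(u)\le d(v)$. Choose a set $Z$ of size $1$ containing $F(u)$. If $d(u)=4$, then the exits $u',v'$ are distinct by Claim \ref{book}.

Let $G'=G-V(D)$, with the edge $u'v'$ added if $d(u)=4$ and this edge is absent. No degree increases, and the degree of every remaining neighbor of a tip drops. The graph $G'$ is $K_4$-free, since a $K_4$ would contain the new edge and yield a successor of $D$.

If $G'$ contains a copy $K$ of $C_8^2$, then $K$ contains the new edge and is a component of $G'$. Its vertices have degree $4$ in $G'$, so they have empty forbidden sets and are not adjacent to $a$ or $b$. In this exceptional case, remove the new edge again.

Now $G'\in\G_4$. Add $Z$ to $F(z)$ for each neighbor $z\in V(G')$ of a tip, and color $G'$ by minimality. If both tips have degree $4$, then $Z$ is available at both, and we color them with sets containing $Z$. Otherwise their available sets have sizes at least $19$ and $13$, and so meet in a set of size at least $5$. In that case we color them so that $|\psi(a)\cap\psi(b)|\ge2$. Either way, the set $P=\psi(a)\cup\psi(b)\cup Z$ has size at most $13$.

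By Fact \ref{centers}, we reach a contradiction once $B(u)\cap B(v)\subseteq P$. If $d(u)=3$, then $B(u)\subseteq Z$. If $u'v'$ is an edge of $G'$, then $B(u)\cap B(v)=\emptyset$. In the exceptional case, permute the colors on $K$ so that $\psi(u')=\psi(a)$.
\end{proof}

Fix a successor $D^+$ for each diamond $D$.

\begin{claim}\label{tip}
Every diamond $D$ has a tip that is adjacent to neither tip of $D^+$.
\end{claim}
\begin{proof}
Let $D$ have centers $u,v$ and tips $a,b$, and let $D^+$ have centers $p,q$ and tips $u',v'$. Each of $u',v'$ has three neighbors among $u,v,p,q$, so it is adjacent to at most one of $a,b$. If the claim fails, we may therefore assume that $au'$ and $bv'$ are edges.

Then there is a diamond $E$ with centers $a,u$ and tips $u',v$, in which the exit of $u$ is $b$. So $b$ is a tip of $E^+$, and the centers of $E^+$ are the two neighbors of $b$ other than $u$ and $v$. One of them is $v'$. Since $N(v')=\{v,b,p,q\}$ and $v$ lies in $E$, the vertices of $E^+$ are $v',b,p,q$. By symmetry we may take $p$ to be its second center. Then $q$ is its second tip, and hence the exit of $a$ in $E$. Thus $bp$ and $aq$ are edges. The vertices $u',a,u,v,b,v',p,q$, in this cyclic order, now form $C_8^2$, a contradiction.
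\end{proof}

\begin{claim}\label{cycle}
If $G$ contains a diamond, then it contains vertex-disjoint diamonds $D_1,\dots,D_k$, with $k\ge2$, such that $D_i^+=D_{i+1}$ for all $i$ modulo $k$.
\end{claim}
\begin{proof}
Start with any diamond $D_1$ and put $D_{i+1}=D_i^+$. Let $D_{k+1}$ be the first term that meets an earlier term $D_m$. Then $m<k$. It suffices to show that $D_{k+1}=D_m$, since $D_m,\dots,D_k$ are then as required.

Let $D_m$ have centers $u,v$ and tips $a,b$. Each tip of $D_{k+1}$ is adjacent to a center of $D_k$. Each neighbor of $u$ or $v$ lies in $D_m$ or is a tip of $D_{m+1}$, and so is not a center of $D_k$. Hence neither $u$ nor $v$ is a tip of $D_{k+1}$.

Suppose that $D_{k+1}$ contains neither $u$ nor $v$. Then it contains a tip of $D_m$, say $a$. Besides $u$ and $v$, the vertex $a$ is adjacent either to three vertices of $D_{k+1}$, or to two of them and a center of $D_k$. This gives $d(a)\ge5$, which is impossible.

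Suppose that $D_{k+1}$ contains $u$ but not $v$. Then $u$ is a center of $D_{k+1}$, whose other vertices are $a$, $b$ and the exit $u'$ of $u$ in $D_m$. As $a$ and $b$ are nonadjacent, the second center is $u'$. But then $u'$ is adjacent to $u,a,b$ and to both centers of $D_{m+1}$, which is again impossible.

By symmetry, $u$ and $v$ are therefore the centers of $D_{k+1}$, and Claim \ref{book} gives $D_{k+1}=D_m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{nodiamond}]
Suppose that $G$ contains a diamond, and take $D_1,\dots,D_k$ from Claim \ref{cycle}. By Claim \ref{tip}, we can name the tips $a_i,b_i$ of $D_i$ so that every set $\{a_{i-1},a_i,b_i\}$ is independent. Delete all $k$ diamonds and take an $F$-coloring of the remaining graph.

We color the tips next. Each tip is adjacent to two centers of its own diamond and one center of the preceding diamond. So it has either one further neighbor and an empty forbidden set, or no further neighbor and a forbidden set of size at most $1$. Thus, as long as the centers are uncolored, the set blocked at a tip has size at most $7$.

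For $i=1,\dots,k$ in turn, choose a set $Y_i$ of size $1$ available at all of $a_{i-1},a_i,b_i$, and add it to their color sets, which are initially empty. This is possible because $27-3\cdot7\ge1$. Now $\psi(a_i)=Y_i\cup Y_{i+1}$ and $\psi(b_i)=Y_i$. Enlarge the color sets of the tips to size $7$, one at a time, adding only available colors not used on the other tip of the same diamond. This is possible because $27-2\cdot7\ge7$. We obtain
\[
\psi(a_i)\cap\psi(b_i)=Y_i,\qquad |\psi(a_i)\cup\psi(b_i)|=13 .
\]
The exits of $D_i$ are $a_{i+1}$ and $b_{i+1}$, and their common colors form the set $Y_{i+1}\subseteq\psi(a_i)$. So Fact \ref{centers} colors the centers of each $D_i$. Centers of different diamonds are nonadjacent, so this gives an $F$-coloring of $G$, a contradiction.
\end{proof}

\section{Proof of Lemma \ref{step}}

We use the following result of Christofides, Edwards and King \cite[Theorem 2]{CEK}, which extends a theorem of King \cite{King}.

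\begin{theorem}[\cite{CEK}]\label{hit}
Let $G$ be a connected graph with $\omega(G)\ge\tfrac23(\Delta(G)+1)$. Then some independent set meets every maximum clique of $G$, unless $G=C_{2\ell+1}\boxtimes K_t$ for some $\ell\ge2$ and $t\ge1$.
\end{theorem}

Let $\Delta\ge5$ with $f(\Delta-1)\ge\tfrac17$, and put $r=\Delta-\tfrac17$. Suppose that Lemma \ref{step} fails, and let $G\in\G_\Delta$ be a graph with $\chi_f(G)>r$ and the fewest vertices. Then $G$ is connected. In this section colors come from $[0,r)$, and each vertex needs a set of size $1$.

\begin{claim}\label{noX}
If $\Delta\in\{5,6\}$, then $G$ has no induced subgraph isomorphic to $X_{\Delta-1}$.
\end{claim}
\begin{proof}
Let $X$ be such a subgraph. Each of its vertices has at most one neighbor outside $X$. When $X=C_5\boxtimes K_2$, call two vertices {\it twins} if they replace the same vertex of $C_5$. When $X=C_8^2$, there are no twins.

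\medskip\noindent
{\bf Step 1: coloring $G-X$.}
We find a coloring of $G-X$ and sets $B(x)$ of size $1$, for $x\in V(X)$, with two properties. First, $B(x)$ is the color set of the outside neighbor of $x$ whenever that neighbor exists. Second, $B(x_0)\cap B(x_1)=\emptyset$ for two vertices $x_0,x_1$ that are not twins.

If some $x_0$ has no outside neighbor, any coloring of $G-X$ will do, since $B(x_0)$ may be chosen freely. Otherwise fix $x_0$ and its outside neighbor $y_0$. Let $W$ consist of the vertices of $X$ other than $x_0$ and its twin, so that $|W|\ge7>\Delta$. Let $R$ be the set of outside neighbors of vertices of $W$, excluding $y_0$. Then $R\neq\emptyset$. By minimality it suffices to find $y\in R$ with $G-X+y_0y\in\G_\Delta$.

Suppose there is no such $y$. Then for each $y\in R$, the edge $y_0y$ is new and completes a copy of $K_\Delta$ or, if $\Delta=5$, of $X_5$. Hence all vertices of $R\cup\{y_0\}$ lie in one component of $G-X$. Moreover, each has at least $\Delta-2$ neighbors there, and so at most two in $X$. At most one vertex of $W$ is therefore adjacent to $y_0$, and $R$ contains three distinct vertices $y_1,y_2,y_3$.

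After $y_0y_j$ is added, the other two of these still have degree less than $\Delta$, so their component is not $\Delta$-regular. Thus $y_0y_j$ completes a $K_\Delta$, that is, $y_0$ and $y_j$ are joined to all of a clique $Q_j$ of order $\Delta-2$ in $G-X$. Since $y_0$ has at most $\Delta-1$ neighbors in $G-X$ and $\Delta\ge5$, some vertex lies in $Q_1\cap Q_2\cap Q_3$. It has $\Delta-3$ neighbors in $Q_1$, and is also adjacent to $y_0,y_1,y_2,y_3\notin Q_1$. So its degree exceeds $\Delta$, a contradiction.

\medskip\noindent
{\bf Step 2: extending to $X$.}
We color separately on each part of a partition of the colors, as in the work of Alon, Tuza and Voigt \cite{ATV} on fractional choosability.

If $\Delta=5$, let $C=X$ and $(p,p')=(\tfrac14,\tfrac27)$. If $\Delta=6$, let $C$ be a $5$-cycle of $X$ through $x_0$ and $x_1$ with one vertex from each pair of twins, and let $(p,p')=(\tfrac25,\tfrac12)$. In both cases $\chi_f(C)\le1/p$, and $\chi_f(C-x)\le1/p'$ for every vertex $x$ of $C$. For the latter bound, note that $C_8^2-x$ is a subgraph of $C_7^2$, that $\chi_f(C_7^2)=\tfrac72$, and that $C_5-x$ is bipartite.

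Partition the colors $\gamma\in[0,r)$ according to the set $T=\{x\in V(C):\gamma\in B(x)\}$. Use the part with $T=\emptyset$ to color $C$, giving each vertex a fraction $p$ of that part. Use each other part to color $C-T$, giving each of its vertices a fraction $p'$ of that part. Let $\beta=|\bigcup_{x\in V(C)}B(x)|$, so that $\beta\ge2$. Each vertex $x$ of $C$ gets a set disjoint from $B(x)$, of size
\[
p'(\beta-1)+p(r-\beta)\ \ge\ p'+p(r-2).
\]
For $\Delta=5$ the right side is $\tfrac27+\tfrac57=1$, and $G$ is colored. For $\Delta=6$ it is $\tfrac12+\tfrac{54}{35}>2$. Each vertex $x$ of $C$ can then hand its twin $x'$ a subset of size $1$ disjoint from $B(x')$ and keep size at least $1$. In both cases $\chi_f(G)\le r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{step}]
We first find an independent set meeting every $K_{\Delta-1}$ in $G$. If there is no such clique, take the empty set. Otherwise $\omega(G)=\Delta-1\ge\tfrac23(\Delta+1)$, so Theorem \ref{hit} supplies the set unless $G=C_{2\ell+1}\boxtimes K_t$. In that case $2t=\Delta-1$ and $3t-1\le\Delta$, which forces $t=2$ and $\Delta=5$. As $G\ne X_5$, we have $\ell\ge3$. Then $\chi_f(G)\le2\chi_f(C_{2\ell+1})=4+\tfrac2\ell<r$, a contradiction.

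Extend this set to a maximal independent set $I$. The graph $G-I$ is $K_{\Delta-1}$-free and has maximum degree at most $\Delta-1$. By Claim \ref{noX}, it belongs to $\G_{\Delta-1}$. Therefore
\[
\chi_f(G)\le1+\chi_f(G-I)\le1+(\Delta-1)-\tfrac17=r,
\]
contrary to the choice of $G$.
\end{proof}

\end{document}
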